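\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}, leftmargin=1cm}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cat}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\newcommand{\sL}{\mathsf L}
\newcommand{\val}{\mathsf v}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Factorizations in local quaternion orders]{Factorizations in local quaternion orders: a short proof of a theorem of Baeth and Smertnig}
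\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{catenary degree, elasticity, quaternion orders}
\subjclass[2020]{16H10, 11R27, 11S45}

\begin{abstract}
  Let $R$ be a quaternion order over a discrete valuation ring.
  Baeth and Smertnig determined when the monoid $R^\bullet$ of non-zero-divisors has finite elasticity, and proved that its set of distances and its catenary degrees are always finite.
  We give a short proof of their whole theorem.
  It uses no ternary quadratic forms, no classification of atoms, and no earlier results on factorizations in hereditary orders.
  It also gives smaller bounds for Eichler orders, and absolute bounds for the other orders in a split quaternion algebra.
\end{abstract}

\maketitle

\section{Introduction}

In a Noetherian ring $R$, each non-unit $a$ of the monoid $R^\bullet$ of non-zero-divisors factors into atoms, usually in many ways.
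The possible numbers of factors form the \emph{set of lengths} $\sL(a)$.
The \emph{elasticity} $\rho(R^\bullet)$ measures how far apart two lengths of one element can be, the \emph{set of distances} $\Delta(R^\bullet)$ records the gaps between lengths, and the \emph{catenary degrees} $\cat_\sd(R^\bullet)$ measure the steps needed to pass from one factorization to another.
See \cite{GHK06,Geroldinger16} for the general theory and \cite{BS15,Smertnig26} for its noncommutative side.

For hereditary orders in central simple algebras, such questions were treated by Estes \cite{Estes} and Smertnig \cite{Smertnig19}.
Baeth and Smertnig \cite{BS18} then dealt with all quaternion orders over a discrete valuation ring (DVR).
Building on their result, Barendrecht \cite{Barendrecht} characterized finite elasticity for Hermite quaternion orders over number fields, and he also treated tiled orders of higher degree.

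The purpose of this paper is to simplify the proof of the main theorem of \cite{BS18}, for which we know of no proof other than the original one.
The terminology is recalled in Section~\ref{s-background}, and a hat denotes completion.

\begin{theorem} \label{t-main}
  Let $D$ be a DVR with quotient field $K$, and let $R$ be a $D$-order in a central simple $K$-algebra $A$.
  Assume that $\widehat A$ is a division ring or is isomorphic to $M_2(\widehat K)$.
  Let $\sd$ be any distance on $R^\bullet$.
  \begin{enumerate}
  \item\label{m-her} For hereditary $R$ one has $\rho(R^\bullet)=1$, $\Delta(R^\bullet)=\emptyset$, and $\cat_\sd(R^\bullet)\le 2$.
  \item\label{m-rho} For non-hereditary $R$, the elasticity $\rho(R^\bullet)$ is finite exactly when $\widehat A$ is a division ring.
  \item\label{m-fin} Both $\Delta(R^\bullet)$ and $\cat_\sd(R^\bullet)$ are finite.
  \item\label{m-str} If $\Delta(R^\bullet)\neq\emptyset$, then there are $k^*$, $M^*\in\bN$ such that each $\cU_k(R^\bullet)$ with $k\ge k^*$ is an AAP with difference $\min\Delta(R^\bullet)$ and bound $M^*$.
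    Otherwise $\cU_k(R^\bullet)=\{k\}$ for all $k$.
  \item\label{m-eich} For an Eichler order $R$ of level $n\ge2$ one has $\cat_\sd(R^\bullet)\le n+4$, $\min\Delta(R^\bullet)=1$, $\max\Delta(R^\bullet)\le n+2$, and $\cU_k(R^\bullet)=\bN_{\ge2}$ for all $k\ge2$.
  \item\label{m-loc} If $\widehat A\cong M_2(\widehat K)$ and $R$ is not an Eichler order, then $\cat_\sd(R^\bullet)\le12$ and $\max\Delta(R^\bullet)\le10$.
  \end{enumerate}
\end{theorem}

Statements \ref{m-her}--\ref{m-eich} are \cite[Theorem 1.1]{BS18}, except that the bounds there are $n+6$ and $n+4$.
The absolute bounds in \ref{m-loc} are a by-product of our proof.

The main simplification concerns non-Eichler orders in $M_2(K)$.
Let $\pi$ be a prime element of $D$ and $J$ the Jacobson radical of $R$.
Baeth and Smertnig construct atoms of the form $\pi^k+z$, where $z\in J\setminus J^2$ has norm zero.
To find $z$, they write $R$ as the even Clifford algebra of a ternary quadratic form and compute $J$ and $J^2$ modulo $\pi$ case by case, with many additional cases in residue characteristic $2$.
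We observe that $\pi^k+z$ need not be an atom.
It is enough that its lengths are bounded, and in a local order this holds for every element of $R^\bullet$ outside $\pi R$.
So any nonzero matrix $z$ with $z^2=0$ will do after scaling, and the identity
\[
  \pi^{2k}=(\pi^k+z)(\pi^k-z)
\]
takes the place of the analysis in \cite[\S5]{BS18}.

The second simplification is Lemma~\ref{l-outside}.
A computation with the trace shows, in all quaternion orders at once, that elements outside $J$ factor uniquely.
It is modelled on the classical greatest common divisor argument for primitive Hurwitz quaternions (see \cite[Chapter 5]{CS03}).
It removes the need to classify the atoms of an Eichler order and to intersect the right ideals they generate.
It also leads to a direct proof of \ref{m-her}, which in \cite{BS18} is deduced from the theory of hereditary Noetherian prime rings in \cite{Smertnig19}.
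Finally, viewing factorizations as chains of principal right ideals reduces the passage to the completion to a few lines.

We keep several ideas of Baeth and Smertnig: the division into three cases, the argument for division rings, the use of bounded minimal lengths to control catenary degrees, and the plan for bounding minimal lengths in Eichler orders.
These are credited where they occur, and all are proved here.
We quote only textbook facts on orders and one combinatorial result, Theorem~\ref{t-unions}, which \cite{BS18} quotes for the same purpose.

Section~\ref{s-background} contains the definitions and the general lemmas.
The three cases occupy Sections~\ref{s-division}, \ref{s-eichler}, and \ref{s-local}, and they are combined in Section~\ref{s-proof}.

\section{Background} \label{s-background}

We write $\bN=\{1,2,\dots\}$ and $\bN_0=\bN\cup\{0\}$, and $[a,b]$ is an interval of integers.
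Inclusions $\subset$ may be equalities, and monoids are cancellative.

\subsection{Factorizations and their invariants}

Let $H$ be a monoid.
An \emph{atom} is a non-unit that is not a product of two non-units.
We assume that $H$ is \emph{atomic}, so that each non-unit $a$ is a product $u_1\cdots u_k$ of atoms.
Such an expression, taken up to replacing $u_i,u_{i+1}$ by $u_i\varepsilon,\varepsilon^{-1}u_{i+1}$ with $\varepsilon\in H^\times$, is a \emph{\textup{(}rigid\textup{)} factorization} of $a$ of \emph{length} $k$.
Equivalently, it is a finite maximal chain
\begin{equation} \label{e-chain}
  H\supsetneq u_1H\supsetneq u_1u_2H\supsetneq\dots\supsetneq aH
\end{equation}
of principal right ideals between $H$ and $aH$.
A unit has one factorization, of length $0$.

Let $\sL(a)$ be the set of lengths of the factorizations of $a$.
Then $\rho(H)$ is the supremum of $\sup\sL(a)/\min\sL(a)$ over all non-units $a$, and $\Delta(H)$ is the set of all differences between consecutive elements of the sets $\sL(a)$.
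For $k\in\bN$, let $\cU_k(H)$ be the union of those $\sL(a)$ that contain $k$, and put $\rho_k(H)=\sup\cU_k(H)$.
A nonempty set $L\subset\bN_0$ is an \emph{almost arithmetical progression} (AAP) with difference $d$ and bound $M$ if it lies in $\min L+d\bZ$ and contains all elements of this class in $[\min L+M,\sup L-M]$.

The following Structure Theorem for Unions of Sets of Lengths goes back to Gao and Geroldinger in the commutative case.

\begin{theorem}[{\cite[Theorem 2.6]{Geroldinger16}}] \label{t-unions}
  Let $H$ be an atomic monoid with $\Delta(H)$ finite and nonempty.
  Suppose that $\rho_k(H)=\infty$ for some $k$, or that the differences $\rho_k(H)-\rho_{k-1}(H)$, $k\ge2$, are bounded.
  Then there are $k^*$, $M^*\in\bN$ such that each $\cU_k(H)$ with $k\ge k^*$ is an AAP with difference $\min\Delta(H)$ and bound $M^*$.
\end{theorem}

A \emph{distance} $\sd$ on $H$ consists of an $\bN_0$-valued pseudometric on the factorizations of each element (see \cite[\S3]{BS15}).
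It must be unchanged when the same factorization is attached to both arguments on the left or on the right, and it must satisfy $|k-l|\le\sd(z,z')\le\max\{k,l,1\}$ when $z$ and $z'$ have lengths $k$ and $l$.
The \emph{catenary degree} $\cat_\sd(H)$ is the least $N\in\bN_0\cup\{\infty\}$ such that any two factorizations of an element can be joined by a finite sequence of its factorizations in which neighbours have distance at most $N$.
We handle all distances at once as follows.

\begin{definition}
  Let $C\ge2$ be an integer.
  A \emph{$C$-move} replaces a block of at most $C$ consecutive atoms in a factorization by a block of at most $C$ atoms with the same product.
  The monoid $H$ is \emph{$C$-connected} if any two factorizations of the same element are linked by a finite sequence of $C$-moves.
\end{definition}

\begin{lemma} \label{l-moves}
  If $H$ is $C$-connected, then $\cat_\sd(H)\le C$ for every distance $\sd$, and $\Delta(H)\subset[1,C-2]$.
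\end{lemma}

\begin{proof}
  Factorizations that differ by a $C$-move have distance at most $C$.
  If a move changes the length, then both blocks have at least two atoms, so the change is at most $C-2$.
  Each gap in a set of lengths must be crossed by some move.
\end{proof}

\subsection{Orders over a DVR}

From now on $D$ is a DVR with prime element $\pi$, valuation $\val$, and quotient field $K$.
Further, $R$ is a \emph{$D$-order} in a central simple $K$-algebra $A$, that is, a $D$-subalgebra that is finitely generated as a $D$-module and spans $A$ over $K$.
Its Jacobson radical $J$ contains $\pi R$.
The order is \emph{local} if $R/J$ is a division ring, or equivalently if all non-units lie in $J$.

Let $\nr$ and $\tr$ be the reduced norm and trace, and put
\[
  \nu(a)=\val(\nr(a))\qquad(a\in A).
\]
Then $\nu(ab)=\nu(a)+\nu(b)$, and $\nu\ge0$ on $R$.
An element $a\in R$ lies in $R^\bullet$ if and only if $\nu(a)<\infty$, and in $R^\times$ if and only if $\nu(a)=0$.
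Hence $R^\bullet$ is atomic, $\max\sL(a)\le\nu(a)$, and every $a\in R$ with $\nu(a)=1$ is an atom.

For $n\in\bN_0$ let
\[
  E_n(D)=\begin{bmatrix}D&\pi^nD\\D&D\end{bmatrix}\subset M_2(K).
\]
We call $R$ an \emph{Eichler order of level $n$} if $\widehat R\cong E_n(\widehat D)$.
We use four standard facts, found in \cite[\S\S6, 12, 13, 39, 40]{Reiner}.
In the last three, $D$ is complete.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=1.3cm]
  \item\label{f-compl} $R$ is hereditary if and only if $\widehat R$ is hereditary.
  \item\label{f-val} If $A$ is a division ring, then $\nu$ is a valuation on $A$, and its valuation ring $\{\,x\in A:\nu(x)\ge0\,\}$ is a $D$-order.
  \item\label{f-idem} Idempotents of $R/J$ lift to idempotents of $R$.
  \item\label{f-her} $E_n(D)$ is hereditary if and only if $n\le1$.
\end{enumerate}

The next lemma does the work of the transfer homomorphism in \cite[\S6]{BS18}.
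The approximation used in its proof is standard; compare \cite[\S2]{Barendrecht}.

\begin{lemma} \label{l-completion}
  The monoids $R^\bullet$ and $\widehat R^\bullet$ have the same sets of lengths, and one is $C$-connected if and only if the other is.
\end{lemma}

\begin{proof}
  In terms of the chains \eqref{e-chain}, a $C$-move exchanges two segments that have the same ends and at most $C$ steps each.
  So it suffices to show that $aR^\bullet\mapsto a\widehat R^\bullet$ is an isomorphism between the posets of principal right ideals.
  It preserves and reflects inclusion, because $A\cap\widehat R=R$.
  Given $a\in\widehat R^\bullet$, choose $m\in\bN$ with $\pi^ma^{-1}\in\widehat R$, and then $b\in R$ with $b-a\in\pi^{m+1}\widehat R$.
  Then $a^{-1}b\in1+\pi\widehat R\subset\widehat R^\times$.
  Thus $b\in R^\bullet$ and $b\widehat R^\bullet=a\widehat R^\bullet$.
\end{proof}

\begin{lemma} \label{l-localher}
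  If $R$ is local and hereditary, then each element of $R^\bullet$ has only one factorization.
\end{lemma}

\begin{proof}
  The right ideal $J$ is projective over a local ring, hence free, and it has rank one because $KJ=A$.
  So $J=wR$ for a non-unit $w\in R^\bullet$.
  Every atom $u$ lies in $wR$, and therefore $uR=wR$.
  We may thus take $w$ as the first atom of every nonempty factorization, cancel it, and use induction on $\nu$.
\end{proof}

\subsection{Quaternion orders}

In this subsection $\dim_KA=4$.
The conjugation $\overline x=\tr(x)-x$ is an anti-automorphism of $A$ that preserves $R$, and $x\overline x=\overline xx=\nr(x)$.
In particular, $\pi\in pR$ whenever $p\in R$ and $\nu(p)=1$.

\begin{lemma} \label{l-outside}
  \mbox{}
  \begin{enumerate}
  \item\label{o-unique} If $a\in R^\bullet\setminus J$ and $u$ is an atom with $a\in uR$, then
    \[
      uR=aR+\pi R\quad\text{and}\quad\nu(u)=1.
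    \]
    Consequently, each $a\in R^\bullet\setminus J$ has only one factorization, and its length is $\nu(a)$.
  \item\label{o-pair} If a product $u_1\cdots u_k$ of $k\ge2$ atoms lies in $J$, then some $u_iu_{i+1}$ lies in $J$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{o-unique}
  Write $a=uc$.
  There is an $r\in R$ with $\tr(ar)\in D^\times$.
  Otherwise $\nr(1-ar)=1-\tr(ar)+\nr(a)\nr(r)$ would be a unit for all $r\in R$, and $a$ would lie in $J$.
  Since $\tr(ar)=\tr(cru)$, we have
  \[
    u\tr(ar)=u\,(cru+\overline u\,\overline{cr})=aru+\nr(u)\,\overline{cr}.
  \]
  Hence $u\in aR+\pi R$.

  Next we find $p\in R$ with $\nu(p)=1$ and $a\in pR$.
  If $\nu(a)=1$, take $p=a$.
  If $\nu(a)\ge2$, take $p=ar+\pi$.
  Then $\nr(p)=\nr(a)\nr(r)+\pi\tr(ar)+\pi^2$ has valuation $1$, and $\overline pa=\nr(a)\overline r+\pi a\in\pi R$, so $p^{-1}a\in R$.

  We now have $uR\subset aR+\pi R\subset pR$.
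  As $u$ is an atom and $p$ is a non-unit, these right ideals coincide, and $\nu(u)=1$.
  Since $c\notin J$, the last assertion follows by induction on $\nu(a)$.

  \ref{o-pair}
  We use induction on $k$, the case $k=2$ being trivial.
  If $u_2\cdots u_k\in J$, the induction hypothesis applies.
  If not, then $u_2\in u_2\cdots u_kR+\pi R$ by \ref{o-unique}, and so $u_1u_2\in u_1\cdots u_kR+\pi R\subset J$.
\end{proof}

The following shortening argument is that of \cite[Proposition 6.2]{BS18}.

\begin{lemma} \label{l-short}
  Let $M\in\bN$, and suppose that $\min\sL(a)\le M$ for all $a\in R^\bullet\cap J$.
  Then $R^\bullet$ is $(M+1)$-connected, $\rho(R^\bullet)=\infty$, and $\rho_k(R^\bullet)=\infty$ for some $k$.
\end{lemma}

\begin{proof}
  Elements outside $J$ have only one factorization, so let $a\in R^\bullet\cap J$.
  By Lemma~\ref{l-outside}\ref{o-pair}, a factorization of $a$ of length greater than $M$ contains a block of $M+1$ atoms with product in $J$.
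  Replace this block by at most $M$ atoms, and repeat until the length is at most $M$.
  Any two factorizations of $a$ of length at most $M$ differ by a single move.
  For the other claims, note that for each $j\in\bN$ the element $\pi^j$ has one length at most $M$ and one at least $j$.
\end{proof}

\section{Orders in a division ring} \label{s-division}

Here we follow \cite[Theorem 3.1]{BS18}, whose proof in turn adapts the one for finitely primary monoids of rank one (see \cite[Theorem 3.1.5]{GHK06}).

\begin{proposition} \label{p-division}
  Let $D$ be complete and let $A$ be a division ring.
  Then $R$ is local, $\rho(R^\bullet)<\infty$, the differences $\rho_k(R^\bullet)-\rho_{k-1}(R^\bullet)$ are bounded, and $R^\bullet$ is $C$-connected for some $C$.
\end{proposition}

\begin{proof}
  By \ref{f-val}, the non-units of $R$ form an ideal, and some $\pi^t$ with $t\ge1$ multiplies the valuation ring of $\nu$ into $R$.
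  Put $c=\nu(\pi^t)$.
  Then every $x\in A$ with $\nu(x)\ge c$ is a non-unit of $R$.
  If $u\in R^\bullet$ and $\nu(u)\ge2c$, then $u=\pi^t(\pi^{-t}u)$ is not an atom.
  So all atoms satisfy $1\le\nu(u)<2c$, and $\rho(R^\bullet)\le2c$.

  Let $a=u_1\cdots u_k=v_1\cdots v_l$ be two factorizations.
  If $l\ge3c$, then $b=u_1^{-1}v_1\cdots v_{3c}$ has $\nu(b)>c$.
  Thus $b\in R^\bullet$ and
  \[
    v_1\cdots v_{3c}=u_1b,\qquad u_2\cdots u_k=b\,v_{3c+1}\cdots v_l.
  \]
  For $k\ge2$ the second equation gives $l\le\rho_{k-1}(R^\bullet)+3c$, which is also true if $l<3c$.
  Hence $\rho_k(R^\bullet)\le\rho_{k-1}(R^\bullet)+3c$.

  Put $C=6c^2$.
  We link the two factorizations by induction on $\nu(a)$, assuming $k\le l$.
  If $l<3c$, one $C$-move suffices.
  Otherwise, since $\nu(v_1\cdots v_{3c})\le C$, the first equation gives a $C$-move from $v_1\cdots v_l$ to a factorization that begins with $u_1$.
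  Now cancel $u_1$.
\end{proof}

\section{Eichler orders} \label{s-eichler}

In this section $R=E_n(D)$.
We write its elements as
\[
  a=\begin{bmatrix}\alpha&\pi^n\beta\\ \gamma&\delta\end{bmatrix}
  \qquad(\alpha,\beta,\gamma,\delta\in D),
\]
and we put $p_1=\diag(\pi,1)$ and $p_2=\diag(1,\pi)$.
The reduced norm is the determinant, and $\overline a$ is the adjugate of $a$.
If $n=0$, then $J=\pi R$.
If $n\ge1$, then $a\in R^\times$ if and only if $\alpha$, $\delta\in D^\times$, and $a\in J$ if and only if $\alpha$, $\delta\in\pi D$.
Indeed, the last condition defines an ideal whose square lies in $\pi R$ and whose quotient ring is $D/\pi D\times D/\pi D$.

\begin{proposition} \label{p-hereditary}
  If $n\le1$, then $R^\bullet$ is $2$-connected.
\end{proposition}

\begin{proof}
  Let $P$ be the set of $p\in R$ with $\nu(p)=1$ and $J\subset pR$.
  For each atom $u$ there is a $p\in P$ with $up\in J$, and $\nu(u)=1$.
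  To see this, note that for $n=0$ the set $P$ contains every $p\in R$ with $\nu(p)=1$, while for $n=1$ it contains $w=\begin{bsmallmatrix}0&\pi\\1&0\end{bsmallmatrix}$, because $J=wR$.
  Fix $p_0\in P$.
  An atom $u\in J$ has $uR=p_0R$, and so $\nu(u)=1$; for the other atoms this holds by Lemma~\ref{l-outside}\ref{o-unique}.
  Now take $p=\overline u$ if $n=0$, and $p=w$ if $n=1$.

  Atoms and elements outside $J$ have only one factorization.
  So let $a=u_1\cdots u_k\in J$ be a factorization with $k\ge2$.
  By Lemma~\ref{l-outside}\ref{o-pair}, some $u_iu_{i+1}$ lies in $J$.
  For any $p\in P$ we can write $u_iu_{i+1}=pq$ with $q\in R$ and $\nu(q)=1$, and this is a $2$-move.
  If $i>1$, choose $p$ with $u_{i-1}p\in J$; then the new factorization has a pair with product in $J$ at position $i-1$.
  On reaching $i=1$, choose $p=p_0$.
  Thus each factorization of $a$ is linked to one that begins with $p_0$, and induction on $\nu(a)$ finishes the proof.
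\end{proof}

\emph{For the rest of this section let $n\ge2$.}
Our aim is to bound $\min\sL(a)$ on $J$.
As in \cite[Theorem 4.13]{BS18}, we remove a power of $\pi$, balance the entries, and split off diagonal atoms.
The matrices in the next two lemmas come from \cite[Lemmas 4.3, 4.4, and 4.14]{BS18}.

\begin{lemma} \label{l-peel}
  If $a\in R^\bullet\cap J$ and $\beta\gamma\ne0$, then $\min\sL(a)\le\val(\beta\gamma)+1$.
  In particular, $a$ is an atom if $\beta$ and $\gamma$ are units.
\end{lemma}

\begin{proof}
  We use induction on $\val(\beta\gamma)$.
  First let $\beta$ and $\gamma$ be units, and let $a=a_1a_2$ with $a_1$, $a_2\in R$.
  Indexing the entries accordingly, we have, modulo $\pi$,
  \[
    \alpha_1\alpha_2\equiv\delta_1\delta_2\equiv0,\qquad
    \alpha_1\beta_2+\beta_1\delta_2\not\equiv0,\qquad
    \gamma_1\alpha_2+\delta_1\gamma_2\not\equiv0.
  \]
  So $\alpha_1$ or $\delta_2$ is a unit.
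  In the first case $\alpha_2\equiv0$, hence $\delta_1$ is a unit and $a_1\in R^\times$.
  In the second case $\delta_1\equiv0$, hence $\alpha_2$ is a unit and $a_2\in R^\times$.
  Thus $a$ is an atom.

  Now let $\val(\beta\gamma)\ge1$.
  If $\val(\alpha)=\val(\delta)=1$, then $\nu(a)=\val(\alpha\delta-\pi^n\beta\gamma)=2$, and the bound holds.
  Otherwise $\pi^2$ divides one of $\alpha$, $\delta$, and $\pi$ divides one of $\beta$, $\gamma$.
  These two positions share a row or a column.
  Dividing that row or column by $\pi$ gives $a=p_ia'$ or $a=a'p_i$, where $i\in\{1,2\}$, $a'\in J$, and $\val(\beta'\gamma')=\val(\beta\gamma)-1$.
  The induction hypothesis applies to $a'$.
\end{proof}

\begin{lemma} \label{l-family}
  We have $\min\sL(\pi^m)\le2$ for all $m\in\bN_0$.
  Moreover, $1\in\Delta(R^\bullet)$ and $\cU_k(R^\bullet)=\bN_{\ge2}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
  For $m\ge2$ the matrices
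  \[
    u=\begin{bmatrix}\pi&\pi^n\\1&\pi^{n-1}+\pi^{m-1}\end{bmatrix}
    \quad\text{and}\quad
    b=\begin{bmatrix}1&\pi^n\\1&\pi^n+\pi^m\end{bmatrix}
  \]
  have determinant $\pi^m$.
  By Lemma~\ref{l-peel}, $u$ and $\overline u$ are atoms.
  The first claim follows from $\pi^m=u\overline u$ and $\pi=p_1p_2$.

  Since $b\notin J$, Lemma~\ref{l-outside}\ref{o-unique} gives $\sL(b)=\{m\}$.
  So $p_2u=bp_1$ has the lengths $2$ and $m+1$.
  Taking $m=2$ shows that $1\in\Delta(R^\bullet)$.
  For $2\le k<l$, taking $m=l-k+1$ and multiplying by $p_1^{k-2}$ gives an element with the lengths $k$ and $l$.
  As an atom has no length other than $1$, this determines the unions.
\end{proof}

\begin{proposition} \label{p-eichler}
  Every $a\in R^\bullet\cap J$ satisfies $\min\sL(a)\le n+3$.
\end{proposition}

\begin{proof}
  Each such element is a power of $\pi$ times an element of $J\setminus\pi J$.
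  By Lemma~\ref{l-family}, it is enough to show that $\min\sL(a)\le n+1$ when $a\in J\setminus\pi J$.
  Multiplication by units preserves $J\setminus\pi J$ and sets of lengths.
  We may therefore assume that $(\val(\beta),\val(\gamma))\in(\bN_0\cup\{\infty\})^2$ is lexicographically minimal among the elements of $R^\times aR^\times$.

  Let $s$, $t\in\{0,1\}$.
  Multiplying $a$ by $\begin{bsmallmatrix}1&s\pi^n\\0&1\end{bsmallmatrix}$ on the left and by $\begin{bsmallmatrix}1&t\pi^n\\0&1\end{bsmallmatrix}$ on the right replaces $\beta$ by $\beta+t\alpha+s\delta+st\pi^n\gamma$.
  Using $\begin{bsmallmatrix}1&0\\s&1\end{bsmallmatrix}$ and $\begin{bsmallmatrix}1&0\\t&1\end{bsmallmatrix}$ instead fixes $\beta$ and replaces $\gamma$ by $\gamma+s\alpha+t\delta+st\pi^n\beta$.
  Minimality therefore gives
  \[
    \alpha,\ \delta,\ \pi^n\gamma\in\beta D
    \qquad\text{and}\qquad
    \alpha,\ \delta,\ \pi^n\beta\in\gamma D.
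  \]
  Since $a\notin\pi J$, one of $\alpha$, $\delta$ has valuation $1$, or one of $\beta$, $\gamma$ is a unit.
  In the first case $\val(\beta\gamma)\le2\le n$, and in the second case $\val(\beta\gamma)\le n$.
  Now apply Lemma~\ref{l-peel}.
\end{proof}

\section{Non-Eichler orders} \label{s-local}

We begin with a well-known dichotomy.

\begin{lemma} \label{l-dichotomy}
  If $D$ is complete, then an order $R$ in $M_2(K)$ is local or is conjugate to some $E_n(D)$.
\end{lemma}

\begin{proof}
  If the semisimple ring $R/J$ is not a division ring, then $R$ contains an idempotent $e\ne0,1$ by \ref{f-idem}.
  After conjugation, $e=\diag(1,0)$.
  Decomposing $R$ with respect to $e$ and $1-e$ gives $R=\begin{bsmallmatrix}D&\pi^iD\\ \pi^jD&D\end{bsmallmatrix}$ with $i$, $j\in\bZ$ and $i+j\ge0$.
  Conjugation by $\diag(\pi^j,1)$ turns this into $E_{i+j}(D)$.
\end{proof}

\begin{proposition} \label{p-local}
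  If $R$ is a local order in $M_2(K)$, then $\min\sL(a)\le11$ for all $a\in R^\bullet$.
\end{proposition}

\begin{proof}
  The radical $J/\pi R$ of $R/\pi R$ is nilpotent and has dimension at most $3$ over $D/\pi D$, so $J^4\subset\pi R$.
  All atoms lie in $J$.
  Hence every length of an element of $R^\bullet\setminus\pi R$ is at most $3$.

  Take a nonzero matrix $z$ with $z^2=0$, and scale it by a power of $\pi$ so that $z\in R\setminus\pi R$.
  For $k\ge1$, both factors in
  \[
    \pi^{2k}=(\pi^k+z)(\pi^k-z)
  \]
  lie in $R^\bullet\setminus\pi R$, and so $\min\sL(\pi^{2k})\le6$.
  Any $a\in R^\bullet$ has the form $\pi^{2k}\pi^eb$ with $k\in\bN_0$, $e\in\{0,1\}$, and $b\in R^\bullet\setminus\pi R$.
  Since $\nu(\pi)=2$, we get $\min\sL(a)\le6+2+3$.
\end{proof}

\section{Combining the cases} \label{s-proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
  We obtain all bounds on $\cat_\sd(R^\bullet)$ from $C$-connectedness through Lemma~\ref{l-moves}, and the other invariants depend only on the sets of lengths.
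  By Lemma~\ref{l-completion} and \ref{f-compl}, we may thus assume that $D$ is complete.
  By Proposition~\ref{p-division} and Lemma~\ref{l-dichotomy}, we may also assume that $R$ is local or that $R=E_n(D)$.

  Suppose that $R$ is hereditary.
  If $R$ is local, then Lemma~\ref{l-localher} applies.
  Otherwise $n\le1$ by \ref{f-her}, and Proposition~\ref{p-hereditary} applies.
  Either way $R^\bullet$ is $2$-connected.
  So $\cat_\sd(R^\bullet)\le2$ and $\Delta(R^\bullet)=\emptyset$, whence $\rho(R^\bullet)=1$.
  This proves \ref{m-her}.

  Suppose that $R$ is not hereditary.
  If $A$ is a division ring, then Proposition~\ref{p-division} shows that $\rho(R^\bullet)<\infty$ and that $R^\bullet$ is $C$-connected for some $C$.
  If $A=M_2(K)$, then $R$ is local or, by \ref{f-her}, $R=E_n(D)$ with $n\ge2$.
  By Propositions~\ref{p-local} and \ref{p-eichler}, Lemma~\ref{l-short} applies with $M=11$ or $M=n+3$, respectively.
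  So $\rho(R^\bullet)=\infty$, and $R^\bullet$ is $12$-connected or $(n+4)$-connected, respectively.
  Together with Lemmas~\ref{l-moves} and \ref{l-family}, this proves \ref{m-rho}, \ref{m-fin}, \ref{m-eich}, and \ref{m-loc}.

  Statement \ref{m-str} is clear if $\Delta(R^\bullet)=\emptyset$, since then all sets of lengths are singletons.
  Otherwise $R$ is not hereditary, and $\Delta(R^\bullet)$ is finite by \ref{m-fin}.
  The remaining hypothesis of Theorem~\ref{t-unions} holds by Proposition~\ref{p-division} or Lemma~\ref{l-short}, and \ref{m-str} follows.
\end{proof}

\begin{remark}
  The argument for local orders is not limited to quaternion algebras.
  Let $A$ have any degree $d$, and suppose that $\widehat R$ is local and that $\widehat A$ is not a division ring.
  Then $\widehat A$ contains a nonzero element of square zero, and the proof of Proposition~\ref{p-local} gives $\min\sL(a)\le3(d^2-1)+d$ for all $a\in\widehat R^\bullet$.
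  The proof of Lemma~\ref{l-short} also goes through, because every atom lies in the radical.
  So $R^\bullet$ has infinite elasticity, and statements \ref{m-fin} and \ref{m-str} of Theorem~\ref{t-main} hold for it.
\end{remark}

\end{document}
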